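\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\gm}{\boldsymbol\gamma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\rr}{\mathbb R}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\ds}{\,\mathrm ds}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\essup}{ess\,sup}

\begin{document}

\title[Boundary regularity for a doubly nonlinear equation]
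{Boundary H\"older regularity and the Wiener condition for signed solutions to a doubly nonlinear equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the boundary behavior of bounded, signed solutions to parabolic equations with measurable coefficients modeled on
\[
\partial_t\big(|u|^{q-1}u\big)-\Delta_pu=0,\qquad p>1,\quad q>0 .
\]
The interior H\"older estimate of Liao and Sch\"atzler is extended up to the parabolic boundary under a capacity density condition. We also determine when the elliptic Wiener condition forces continuity at a lateral point. For the model equation it is necessary and sufficient for all $p$ and $q$. For the general class it is sufficient if and only if $p>\frac{2N}{N+1}$, whatever the value of $q$.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

Liao and Sch\"atzler \cite{LS} proved interior H\"older continuity for bounded, signed solutions to equations modeled on
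\begin{equation}\label{model}
\partial_t\big(|u|^{q-1}u\big)-\dvg\big(|Du|^{p-2}Du\big)=0\quad\text{in }E_T:=E\times(0,T]
\end{equation}
in the doubly singular range $1<p<2$, $q>p-1$. They left the regularity at the lateral boundary open. We answer this question for Dirichlet data, for all $p>1$ and $q>0$.

Throughout, $E\subset\rr^N$ is bounded and open, and $N\ge2$. We write $S_T=\partial E\times(0,T]$ and $\Gamma=S_T\cup(\overline E\times\{0\})$. The equations we treat are
\begin{equation}\label{eq}
\partial_t\big(|u|^{q-1}u\big)-\dvg\mathbf A(x,t,u,Du)=0\quad\text{in }E_T,
\end{equation}
where $\mathbf A$ is a Carath\'eodory vector field such that, for some $C_o,C_1>0$,
\begin{equation}\label{struct}
\mathbf A(x,t,u,\xi)\cdot\xi\ge C_o|\xi|^p,\qquad|\mathbf A(x,t,u,\xi)|\le C_1|\xi|^{p-1}.
\end{equation}
No monotonicity is assumed. The \emph{data} are $\{p,q,N,C_o,C_1\}$. The symbol $\gm$ stands for constants larger than one that depend on the data and on the parameters named in the statement at hand. We put
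\[
p_c=\frac{2N}{N+1},\qquad|z|_M=|x|+M^{\frac{p-q-1}p}|t|^{\frac1p}\quad\text{for }z=(x,t).
\]

With $M=\|u\|_{\infty,E_T}$, the estimate of \cite[Theorem 1.1]{LS} reads
\begin{equation}\label{interior}
|u(z_1)-u(z_2)|\le\gm M\bigg(\frac{|z_1-z_2|_M}{\dist_M(\mathcal K;\Gamma)}\bigg)^{\beta}
\quad\text{for }z_1,z_2\in\mathcal K.
\end{equation}
Here $\mathcal K\subset E_T$ is compact, the distance is taken in $|\cdot|_M$, and $\beta>0$ depends on the data. The range of validity of \eqref{interior} is now known. After the works \cite{BDL,BDLS,LS,CHSSY,Sk26}, it was shown in \cite{CHKL} that the only exceptions are
\begin{equation}\label{bad}
p<p_c,\ \ q<p-1\qquad\text{and}\qquad2<p<N,\ \ q>\tfrac{N(p-1)}{N-p},
\end{equation}
where bounded solutions may be discontinuous.

To describe the boundary we use the variational $p$-capacity and set
\[
\delta_{x_o}(\rho)=\frac{\cp_p\big(\overline B_\rho(x_o)\setminus E,\,B_{2\rho}(x_o)\big)}{\cp_p\big(\overline B_\rho(x_o),\,B_{2\rho}(x_o)\big)}\in[0,1].
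\]
Solutions and their boundary data $g$ are defined in Section~\ref{S:notion}. From now on
$M=\max\{\|u\|_{\infty,E_T},\|g\|_{\infty,\Gamma}\}>0$. Our first result carries \eqref{interior} up to $\Gamma$.

\begin{theorem}\label{T:holder}
Let $p>1$ and $q>0$, and let $u$ be a bounded weak solution to \eqref{eq}--\eqref{struct} with Cauchy--Dirichlet datum $g$. Assume that, for some $\delta_o,\rho_o,\beta_o\in(0,1)$ and $H>0$,
\begin{equation}\label{thick}
\int_r^1\delta_{x_o}(s)\frac{\ds}s\ge\delta_o\ln\frac1r\quad\text{for all }x_o\in\partial E,\ 0<r\le\rho_o,
\end{equation}
and $|g(z_1)-g(z_2)|\le HM|z_1-z_2|_M^{\beta_o}$ on $\Gamma$. Then
\begin{equation}\label{bdry}
|u(z)-g(z_o)|\le\gm M|z-z_o|_M^\beta\quad\text{for every }z_o\in\Gamma\text{ and a.e. }z\in E_T.
\end{equation}
If $1<p<2$ and $q>p-1$, or more generally if \eqref{interior} is valid for the pair $(p,q)$, then
\begin{equation}\label{global}
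|u(z_1)-u(z_2)|\le\gm M|z_1-z_2|_M^\beta\quad\text{for all }z_1,z_2\in\overline{E_T}.
\end{equation}
The exponent $\beta>0$ depends on the data, $\delta_o$ and $\beta_o$. The constant $\gm$ depends also on $\rho_o$ and $H$.
\end{theorem}

Condition \eqref{thick} holds if $\rr^N\setminus E$ has positive geometric density, and more generally if it is uniformly $p$-thick. For $p>N$ it holds for every $E$. Theorem~\ref{T:holder} rests on the following estimate, which requires nothing of $\partial E$.

\begin{theorem}\label{T:wiener}
Let $p>1$ and $q>0$, and let $u$ be a bounded weak solution to \eqref{eq}--\eqref{struct} with lateral datum $g$. For $z_o=(x_o,t_o)\in S_T$ put
\[
Q_\rho=B_\rho(x_o)\times\big[t_o-M^{q+1-p}\rho,\ t_o+M^{q+1-p}\rho\big].
\]
There are $d\ge1$ and $\gm$, depending only on the data, such that
\begin{equation}\label{mazya}
\essup_{Q_r\cap E_T}|u-g(z_o)|\le\osc_{Q_\rho\cap\Gamma}g+\gm M\rho
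+\gm M\exp\bigg(-\frac1{\gm}\int_r^\rho\delta_{x_o}(s)^{\frac d{p-1}}\frac{\ds}s\bigg)
\end{equation}
whenever $0<r<\rho\le1$ and $M^{q+1-p}\rho<t_o$. The last restriction can be dropped if $g$ is a Cauchy--Dirichlet datum. One can take $d=1$ if $p>p_c$. For the model equation \eqref{model} one can take $d=1$ for every $p>1$.
\end{theorem}

Call $z_o\in S_T$ \emph{regular} for an equation if every bounded weak solution with a lateral datum $g$ has essential limit $g(z_o)$ at $z_o$. The Wiener condition is
\begin{equation}\label{W}
\int_0^1\delta_{x_o}(s)^{\frac1{p-1}}\frac{\ds}s=\infty.
\end{equation}

\begin{corollary}\label{C:wiener}
Let $q>0$ and $z_o=(x_o,t_o)\in S_T$.
\begin{enumerate}
\item[(i)] For every $p>1$, the point $z_o$ is regular for \eqref{model} if and only if \eqref{W} holds.
\item[(ii)] For $p>p_c$, the point $z_o$ is regular for all equations \eqref{eq}--\eqref{struct} if and only if \eqref{W} holds.
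\end{enumerate}
\end{corollary}

The restriction $p>p_c$ is sharp, and the endpoint must be excluded.

\begin{theorem}\label{T:counter}
Let $1<p\le p_c$ and $q>0$. There exist a cylinder $E_T$, a point $z_o\in S_T$ satisfying \eqref{W}, a measurable function $a$ bounded between two positive constants, and a bounded, positive weak solution to
\[
\partial_tu^q-\dvg\big(a(x,t)|Du|^{p-2}Du\big)=0\quad\text{in }E_T
\]
that has a smooth Cauchy--Dirichlet datum $g$ and does not tend to $g(z_o)$ at $z_o$. If $p<p_c$, then for any given $d\ge1$ the example can be built so that
$\int_0^1\delta_{x_o}(s)^{\frac d{p-1}}\frac{\ds}s=\infty$.
\end{theorem}

\begin{remark}
Thus for $p<p_c$ the exponent $d$ in \eqref{mazya} has to depend on $C_o$ and $C_1$. We do not determine its best value for $p\le p_c$, and we do not treat Neumann conditions. The interior estimate \eqref{interior} is used for \eqref{global} and, with $q=1$, in the proof of Theorem~\ref{T:counter}. Estimates \eqref{bdry} and \eqref{mazya} are independent of it and hold also in the ranges \eqref{bad}.
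\end{remark}

\subsection{Novelty and Significance}
Under positive geometric density, boundary H\"older estimates for signed solutions are known for $q=1$ \cite{CD,DB}, for $q=p-1$ \cite{BDL}, and in the doubly degenerate range \cite{BDLS}.

For the elliptic $p$-Laplacian, \eqref{W} is sufficient by Maz'ya \cite{Maz} (see also \cite{GZ}) and necessary by Kilpel\"ainen and Mal\'y \cite{KM}. The closest parabolic results concern $q=1$. With measurable coefficients, sufficiency is due to Ziemer \cite{Z} for $p=2$ and to Skrypnik \cite{Sk00,Sk04} for $p>2$ and $p_c<p<2$. Moduli of continuity were obtained in \cite{GLL,GL1}. For $p\le p_c$, Gianazza and Liao \cite{GL2} proved an estimate with a larger exponent in the Wiener integral. Theorem~\ref{T:counter} shows that some such loss is unavoidable.

The model equation with $q=1$ is treated by barriers in \cite{KL,BBGP}, and on general space-time sets for $p>p_c$, $p\ne2$, in \cite{AP}. The porous medium equation with positive data is treated in \cite{BBGS}. To our knowledge, no Wiener criterion was available for signed solutions with general $p$ and $q$, and Theorem~\ref{T:counter} is new even for $q=1$.

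The usual route to \eqref{mazya} passes through a weak Harnack inequality, which is not available for all $p$ and $q$. We use instead that the complement of $E$ acts on the solution at \emph{every} time. This gives differential inequalities for truncated masses. The capacity first yields a lower bound for the mass truncated at a high level. That bound is then passed to lower levels with summable losses (Lemma~\ref{L:mass}).

This descent breaks down for $q\ge\frac{N(p-1)}{N-p}$, $p<N$, but only while the extremal value of $u$ is close to zero. We show that the scales at which this happens contribute a bounded amount to the Wiener integral (Section~\ref{S:iter}). This is why the threshold does not depend on $q$.

Several tools are adapted from earlier work. Proposition~\ref{P:energy} is a chain rule in the manner of \cite{AL}. Lemmas~\ref{L:DG} and~\ref{L:prop} are variants of \cite[Lemmas 3.1 and 3.2]{LS}. Lemma~\ref{L:pos} follows the logarithmic argument of Chen and DiBenedetto \cite{CD}. Bounding a mass from below by a capacity is a step in \cite{GLL,GL1,GL2}. Lemma~\ref{L:power} is a counterpart of the power-like estimate in \cite{GL2}, and its first step is related to the clustering lemma of \cite{DGV}. The use of an elliptic potential in Lemma~\ref{L:model} is in the spirit of \cite{KL,BBGP}.

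\subsection{Notion of Solution}\label{S:notion}
A \emph{bounded weak solution} is a function
\[
u\in C\big([0,T];L^{q+1}(E)\big)\cap L^p\big(0,T;W^{1,p}(E)\big)\cap L^\infty(E_T)
\]
such that, for all $\varphi\in W^{1,p}_o(E)$ and $0\le t'<t''\le T$,
\begin{equation}\label{weak}
\int_E|u|^{q-1}u\,\varphi\dx\Big|_{t'}^{t''}+\int_{t'}^{t''}\!\!\int_E\mathbf A(x,t,u,Du)\cdot D\varphi\dx\dt=0.
\end{equation}
Within this function class, \eqref{weak} is equivalent to the formulation in \cite{LS}. A function $g\in C(\overline{E_T})\cap L^p(0,T;W^{1,p}(E))$ is a \emph{lateral datum} of $u$ if $(u-g)(\cdot,t)\in W^{1,p}_o(E)$ for a.e.\ $t$. It is a \emph{Cauchy--Dirichlet datum} if in addition $u(\cdot,0)=g(\cdot,0)$.

\section{Energy Estimates}\label{S:energy}

Let $u$ be a bounded weak solution with lateral datum $g$. Fix an open ball $B$ and a cylinder $\mathcal Q=B\times[t_1,t_2]$ with $0<t_2\le T$. We allow $t_1\le0$ only if $g$ is a Cauchy--Dirichlet datum. Let $\mu\in\rr$ and $\om>0$ satisfy
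\begin{equation}\label{setting}
u\le\mu\ \text{ a.e. in }\mathcal Q\cap E_T,\qquad g\le\mu-\om\ \text{ on }\mathcal Q\cap\Gamma,
\end{equation}
and define
\[
v=\min\{\mu-u,\om\}\ \text{ in }\mathcal Q\cap E_T,\qquad v=\om\ \text{ in }\mathcal Q\setminus E_T.
\]
In $E_T$ we have $0\le\om-v\le(u-g)_++(g-\mu+\om)_+$. Hence, for a.e.\ $t$,
\begin{equation}\label{trace}
\big(\om-v(\cdot,t)\big)\z\in W^{1,p}_o(E\cap B)\quad\text{for all }\z\in C_o^\infty(B).
\end{equation}
It follows that $v\in C([t_1,t_2];L^1(B))\cap L^p(t_1,t_2;W^{1,p}(B))$. Pointwise bounds for $v$ are understood for every $t$ and a.e.\ $x$. Put $\mathbf a=-\mathbf A(x,t,u,Du)$ where $v<\om$, and $\mathbf a=0$ elsewhere. Then
\begin{equation}\label{a}
\mathbf a\cdot Dv\ge C_o|Dv|^p,\qquad|\mathbf a|\le C_1|Dv|^{p-1}.
\end{equation}
Condition \eqref{setting} persists if we shrink $\mathcal Q$ or decrease $\om$. The latter amounts to truncating $v$.

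The nonlinearity in the time derivative and the intrinsic time scale are described by
\[
b(s)=|\mu|^{q-1}\mu-|\mu-s|^{q-1}(\mu-s),\qquad\theta(s)=b(s)s^{1-p}.
\]
Let $q_-=\min\{1,q\}$ and $q_+=\max\{1,q\}$. With constants independent of $\mu$,
\begin{equation}\label{b1}
\gm^{-1}s(|\mu|+s)^{q-1}\le b(s)\le\gm s(|\mu|+s)^{q-1},
\end{equation}
and
\begin{equation}\label{b2}
\frac1{\gm}\Big(\frac{s-s'}k\Big)^{q_+}\le\frac{b(s)-b(s')}{b(k)}\le\gm\Big(\frac{s-s'}k\Big)^{q_-}
\quad\text{for }0\le s'<s\le k.
\end{equation}
Indeed, $b(s)-b(s')$ is comparable to $(s-s')X^{q-1}$ with $X=|\mu-s|+|\mu-s'|$. This gives \eqref{b1}. Distinguishing $|\mu|\le2k$ from $|\mu|>2k$, one finds $\frac{s-s'}{3k}\le\frac X{|\mu|+k}\le2$. This gives \eqref{b2}.

\begin{proposition}\label{P:energy}
Let $\varphi\colon B\times[0,\infty)\to[0,\infty)$ be measurable in $x$, and non-increasing and uniformly Lipschitz in $s$. Assume that $\varphi$ vanishes for $s\ge\om$ and for $x$ near $\partial B$, and that $\varphi(\cdot,v)\in L^p(t_1,t_2;W^{1,p}(B))$. Set
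\[
\Phi(x,s)=\int_0^sb'(\sigma)\varphi(x,\sigma)\,\mathrm d\sigma,\qquad Z(t)=\int_B\Phi\big(x,v(x,t)\big)\dx.
\]
Then $Z$ is absolutely continuous on $[t_1,t_2]$ and
\[
Z'=-\int_B\mathbf a\cdot D[\varphi(x,v)]\dx.
\]
\end{proposition}

\begin{proof}
The function $Z$ is continuous, and both sides vanish for $t<0$. So we consider positive times. By \eqref{trace}, $f(t):=\varphi(\cdot,v(\cdot,t))$ belongs to $W^{1,p}_o(E\cap B)$ for a.e.\ $t$. In $E_T$, neither $\varphi(x,v)$ nor $\Phi(x,v)$ changes if $v$ is replaced by $\mu-u$. By monotonicity,
\[
\varphi(x,s)\big(b(s)-b(s')\big)\le\Phi(x,s)-\Phi(x,s')\le\varphi(x,s')\big(b(s)-b(s')\big)
\]
for all $s,s'\ge0$. Let $\mathbf A_h(t)$ be the mean of $\mathbf A(x,\cdot,u,Du)$ over $(t-h,t)$. Using $f(t)$ and $f(t-h)$ in \eqref{weak}, we get
\[
\int_{E\cap B}\mathbf A_h(t)\cdot Df(t)\dx\le\frac{Z(t)-Z(t-h)}h\le\int_{E\cap B}\mathbf A_h(t)\cdot Df(t-h)\dx.
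\]
Integrate over a time interval and let $h\to0$. The two bounds have the same limit. Since $Df=0$ a.e.\ on $\{v=\om\}$, the claim follows.
\end{proof}

We often take $\varphi=\phi(s)\z^p(x)$. Here $\z$ is a cutoff function, and $\phi$ is Lipschitz with $\phi'<0$ on $[0,k)$ and $\phi=0$ on $[k,\infty)$, for some $k\le\om$. In this case we write $\Phi(s)=\int_0^sb'\phi$, so that $Z=\int\Phi(v)\z^p\dx$. The quotient $\Phi/b$ is non-increasing. Young's inequality gives
\begin{equation}\label{energy}
Z'\ge\frac{C_o}2\int_{\{v<k\}}|\phi'(v)||Dv|^p\z^p\dx-\gm\int_{\{v<k\}}\frac{\phi(v)^p}{|\phi'(v)|^{p-1}}|D\z|^p\dx.
\end{equation}
Such inequalities will be used through the following observation.

\begin{lemma}\label{L:ode}
Let $Z\ge0$ be absolutely continuous on $[t_1,t_2]$. If $Z'\ge c>0$ a.e.\ on $\{Z<z\}$, then $Z(t)\ge z$ for all $t\in[t_1,t_2]$ with $t\ge t_1+z/c$.
\end{lemma}

\begin{proof}
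Suppose $Z(t)<z$. As $Z$ increases on the component of $\{Z<z\}$ containing $t$, this component contains $t_1$. Hence $c(t-t_1)\le Z(t)<z$.
\end{proof}

\begin{remark}[Normalization]\label{R:scale}
Properties \eqref{trace}, \eqref{a}, \eqref{b2} and Proposition~\ref{P:energy} are preserved, with the same constants, if $v$, $b$ and $\om$ are replaced by
\[
k^{-1}v\big(y+\rho x,\ \bar t+\theta(k)\rho^pt\big),\qquad b(k\,\cdot)/b(k),\qquad\om/k.
\]
The set $E$ is rescaled accordingly, and $\mathbf a$ is multiplied by $(\rho/k)^{p-1}$. Only these properties are used in the next section. By \emph{normalizing at the level $k$} we mean this reduction to $y=0$ and $\rho=k=b(1)=1$.
\end{remark}

\section{Preliminary Tools}

We keep the setting of Section~\ref{S:energy}. All constants are independent of $\mu$. The first three lemmas do not involve the capacity.

\begin{lemma}\label{L:DG}
There is $\nu\in(0,1)$, depending on the data, with the following property. Let $0<k\le\om$ and $Q=B_{2\rho}(y)\times[\bar t-2\theta(k)\rho^p,\bar t\,]\subset\mathcal Q$. If $|\{v<k\}\cap Q|\le\nu|Q|$, then
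\[
v\ge\tfrac12k\quad\text{in }B_\rho(y)\times[\bar t-\theta(k)\rho^p,\bar t\,].
\]
\end{lemma}

\begin{proof}
Normalize at the level $k$, with $\bar t=0$. Put
\[
k_n=\tfrac12+2^{-n-1},\quad r_n=1+2^{-n},\quad Q^n=B_{r_n}\times(-r_n,0),\quad Y_n=|\{v<k_n\}\cap Q^n|.
\]
Let $\z_n$ be a cutoff function in $B_{r_n}$ that equals one on $B_{r_{n+1}}$, with $|D\z_n|\le2^{n+2}$. Take $\phi=(k_n-s)_+$. The function $\Phi(k_n)-\Phi(v)$ is at most one and vanishes where $v\ge k_n$. By \eqref{b2} it is at least $\gm^{-1}2^{-n(1+q_+)}$ where $v<k_{n+1}$. Integrating \eqref{energy} and averaging over initial times in $(-r_n,-r_{n+1})$, we obtain
\[
\sup_{-r_{n+1}<t<0}\big|\{v(\cdot,t)<k_{n+1}\}\cap B_{r_{n+1}}\big|+\iint_{Q^{n+1}}|D(k_n-v)_+|^p\dx\dt\le\gm^{n+1}Y_n.
\]
On each time slice apply the Sobolev inequality $\int|f|^p\le\gm|\{f\ne0\}|^{p/N}\int|Df|^p$ to $f=(k_{n+1}-v)_+\z_{n+1}$. This gives $Y_{n+2}\le\gm^{n+1}Y_n^{1+p/N}$. Hence $Y_{2n}\to0$ if $\nu$ is small.
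\end{proof}

\begin{lemma}\label{L:prop}
There is $0<\eps<\min\{1,|B_1|\}$, depending on the data, with the following property. If $0<k\le\om$, $B_{2\rho}(y)\subset B$ and $|\{v(\cdot,\bar t)\ge k\}\cap B_\rho(y)|\ge\frac12|B_\rho|$, then
\[
|\{v(\cdot,t)\ge\eps k\}\cap B_{2\rho}(y)|\ge\eps\rho^N\quad\text{for }\bar t\le t\le\min\{t_2,\ \bar t+\eps\theta(k)\rho^p\}.
\]
\end{lemma}

\begin{proof}
Normalize at the level $k$. Take $\phi=(1-s)_+$ and a cutoff function in $B_2$ that equals one on $B_1$. Then $Z(\bar t)\ge\gm^{-1}$ by \eqref{b2}, and $Z'\ge-\gm$ by \eqref{energy}. For the stated times we therefore have
\[
\gm^{-1}-\gm\eps\le Z(t)\le b(\eps)|B_2|+|\{v(\cdot,t)\ge\eps\}\cap B_2|.
\]
Since $b(\eps)\le\gm\eps^{q_-}$, it suffices to take $\eps$ small.
\end{proof}

Measure information that holds at all times yields a pointwise bound, for every $p$ and $q$.

\begin{lemma}\label{L:pos}
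Let $0<k\le\om$, $\alpha>0$ and $B_{6\rho}(y)\subset B$. Suppose that
\[
|\{v(\cdot,t)\ge k\}\cap B_{4\rho}(y)|\ge\alpha\rho^N\quad\text{for all }t\in[t_1,t_2].
\]
There are $\eta\in(0,1)$ and $L>1$, depending on the data and $\alpha$, such that
\[
v\ge\eta k\quad\text{in }B_{2\rho}(y)\times[t_1+L\theta(k)\rho^p,t_2].
\]
\end{lemma}

\begin{proof}
Normalize at the level $k$. Let $\z$ be a radially non-increasing cutoff function in $B_5$ that equals one on $B_4$. Then $\z^p$ is an average of characteristic functions of balls $B_r$ with $4\le r\le5$. Poincar\'e's inequality on these balls gives
\begin{equation}\label{poinc}
\int|f|^p\z^p\dx\le\gm\int|Df|^p\z^p\dx\quad\text{if }|\{f=0\}\cap B_4|\ge\alpha.
\end{equation}
Put $Y_h(t)=\int_{\{v(\cdot,t)<h\}}\z^p\dx$ and $\nu_o=\nu|B_4|$. We claim that there are $\kappa,\sigma\in(0,1)$ and $L_o$, depending on the data and $\alpha$, such that for $0<h\le1$ and $Y\ge\nu_o$,
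\begin{equation}\label{claim}
Y_h\le Y\ \text{ on }[\tau,t_2]\quad\Longrightarrow\quad Y_{\sigma h}\le Y-\kappa\ \text{ on }[\tau+L_o\theta(h),t_2].
\end{equation}

The hypothesis of the lemma holds also at the level $h$. Normalizing again, we may take $h=1$. For $0<\eps_o<\frac12$ use \eqref{energy} with
\[
\phi(s)=\big((s+\eps_o)^{1-p}-(1+\eps_o)^{1-p}\big)_+.
\]
Here $\phi^p|\phi'|^{1-p}\le\gm$. Applying \eqref{poinc} to $f=\ln_+\frac{1+\eps_o}{v+\eps_o}$, we find
\[
Z'\ge\gm^{-1}\Big(\ln\frac1{2\eps_o}\Big)^pY_{\eps_o}-\gm,
\]
with $\gm$ independent of $\eps_o$. Fix $\eps_o$ so that $Z'\ge1$ a.e.\ on $\{Y_{\eps_o}\ge\frac12\nu_o\}$.

We have $\gm^{-1}\le\Phi(1)\le\eps_o^{1-p}$. Moreover $\Phi(\eps_o)/\Phi(1)\ge b(\eps_o)\ge c_o$, for some $c_o\in(0,1)$ depending on the data and $\alpha$. We may assume that $\kappa:=\frac14c_o\nu_o<1$. Consider
\[
W=\int\Big(1-\frac{\Phi(v)}{\Phi(1)}\Big)\z^p\dx=\int\z^p\dx-\frac Z{\Phi(1)}.
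\]
At times $t\ge\tau$ with $Y_{\eps_o}<\frac12\nu_o$,
\[
W\le(1-c_o)Y_1+c_oY_{\eps_o}\le Y-2\kappa.
\]
So $Z'\ge1$ a.e.\ on $\{W>Y-2\kappa\}$. By Lemma~\ref{L:ode}, $W\le Y-2\kappa$ for $t\ge\tau+L_o$, where $L_o=\eps_o^{1-p}|B_5|$. Finally,
\[
Y_\sigma\le W+|B_5|\frac{\Phi(\sigma)}{\Phi(1)}\le W+\gm\eps_o^{1-p}\sigma^{q_-}\le W+\kappa
\]
for small $\sigma$. This proves \eqref{claim}.

Start from $Y=|B_5|$ and apply \eqref{claim} at most $n=\lceil|B_5|/\kappa\rceil$ times. Since $\theta(h)\le h^{1-p}$, we reach $Y_{\sigma^n}\le\nu_o$ on $[t_1+\gm,t_2]$. Lemma~\ref{L:DG}, with radius $2$ and level $\sigma^n$, finishes the proof.
\end{proof}

For the rest of this section we assume
\begin{equation}\label{ell}
x_o\in\partial E,\qquad B=B_{64\rho}(x_o),\qquad\ell:=\delta_{x_o}(\rho)^{\frac1{p-1}}>0.
\end{equation}
The next lemma is the source of the sharp exponent.

\begin{lemma}\label{L:mass}
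Let $m>0$ satisfy $m(N-p)<N(p-1)$. There is $c\in(0,1)$, depending on the data and $m$, such that the following holds for $\lambda=c\ell\om$.
\begin{enumerate}
\item[(i)] For $t_1+\theta(\lambda)\rho^p\le t\le t_2$ we have $\int_{B_{3\rho}(x_o)}b(v(x,t))\dx\ge b(\lambda)\rho^N$.
\item[(ii)] Suppose in addition that
\begin{equation}\label{growth}
b(K\lambda)\le\Lambda K^mb(\lambda)\quad\text{for }1\le K\le\om/\lambda.
\end{equation}
Then $v\ge\eta\lambda$ in $B_\rho(x_o)\times[t_1+L\theta(\lambda)\rho^p,t_2]$, where $\eta\in(0,1)$ and $L$ depend on the data, $m$ and $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize at the level $\lambda$, so that $\om\ge\ell\om=1/c$. Fix $\kappa>1$ with $\kappa(N-p)<N$ and $\kappa(p-1)>m$. Put $m_o=\frac12\min\{q_-,p-1\}$. Choose $\sigma\in(0,m_o)$ so small that
\[
m_1:=\kappa(p-1-\sigma)>\max\{m,p-1\},\qquad\vartheta:=\frac{(1+\sigma)(p-1)-m_o}{m_1-m_o}<\frac1\kappa.
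\]
This is possible because both inequalities hold at $\sigma=0$.

\smallskip
\emph{Step 1. A differential inequality.}
Let $\psi$ be Lipschitz with $|\psi|\le1$, $|D\psi|\le2$, $\psi=-1$ on $B_2$ and $\psi=1$ outside $B_3$. For $1\le K\le\frac12\om$ set
\[
h_K(s)=\min\{1,(2-s/K)_+\},\qquad\varphi_K(x,s)=\big((1+s)^{-\sigma}-\psi(x)\big)_+h_K(s).
\]
Then $0\le\varphi_K\le2$, and $\varphi_K$ vanishes outside $B_3$. Let $\Phi_K$ and $Z_K$ be the corresponding quantities in Proposition~\ref{P:energy}. Define $w=w_K$ and $X_K$ by
\[
w^{-\sigma}=\max\big\{(1+v)^{-\sigma},\ \psi,\ (1+K)^{-\sigma}\big\},\qquad X_K(t)=\int_{B_3}w^{m_1}\dx.
\]
Thus $1\le w\le1+\min\{v,K\}$, and $w=1$ outside $B_3$. We claim that
\begin{equation}\label{key}
Z_K'\ge\gm^{-1}X_K^{1/\kappa}+C_oK^{p-1}\int_{B_2}|Dh_K(v)|^p\dx-\gm\quad\text{a.e. on }\{Z_K\le2\},
\end{equation}
with $\gm$ independent of $K$ and $c$.

On the set $P=\{\varphi_K(x,v)>0\}$, \eqref{a} and Young's inequality give
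\begin{align*}
-\mathbf a\cdot D[\varphi_K(x,v)]\ge{}&h_K(v)\Big[\tfrac12\sigma C_o(1+v)^{-1-\sigma}|Dv|^p-\gm(1+v)^{(1+\sigma)(p-1)}\Big]\\
&+C_o\big((1+v)^{-\sigma}-\psi\big)K^{p-1}|Dh_K(v)|^p.
\end{align*}
Off $P$ the left-hand side vanishes a.e. On $P$ we have $1+v\le2w$. On $P\cap\{v<K\}$ we have $w=1+v$ and $h_K(v)=1$. At all other points $w^{-\sigma}$ equals $\psi$ or $(1+K)^{-\sigma}$, so that $w^{-1-\sigma}|Dw|^p\le\gm w^{(1+\sigma)(p-1)}$ a.e.\ there. Therefore
\begin{equation}\label{prekey}
Z_K'\ge\frac1{\gm}\int_{B_3}\big|Dw^{\frac{p-1-\sigma}p}\big|^p\dx-\gm\int_{B_3}w^{(1+\sigma)(p-1)}\dx+C_oK^{p-1}\int_{B_2}|Dh_K(v)|^p\dx.
\end{equation}
By Sobolev's inequality the first integral is at least $\gm^{-1}X_K^{1/\kappa}-\gm$.

To bound the second integral, consider a point where $w\ge4$. For $0\le s\le\frac14w$ we have $s\le\min\{v,K\}$ and $1+s\le\frac12w$. Since $\psi\le w^{-\sigma}$, this gives $\varphi_K(x,s)\ge(2^\sigma-1)w^{-\sigma}$. By \eqref{b2},
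\[
\Phi_K(x,v)\ge\gm^{-1}w^{-\sigma}b(\tfrac14w)\ge\gm^{-1}w^{q_--\sigma}\ge\gm^{-1}w^{m_o}.
\]
So $Z_K\le2$ implies $\int_{B_3}w^{m_o}\dx\le\gm$. H\"older's inequality then bounds the second integral in \eqref{prekey} by $\gm X_K^\vartheta$. As $\vartheta<1/\kappa$, Young's inequality yields \eqref{key}.

\smallskip
\emph{Step 2. The top level.}
Take $K=\frac12\om\ge\frac1{2c}$. We have $Z_K\ge b(K)|\{v\ge K\}\cap B_2|$ and $b(K)\ge\gm^{-1}K^{q_-}$. If $c$ is small and $Z_K\le2$, then $1-h_K(v)$ vanishes on at least half of $B_2$.

Let $\z\in C_o^\infty(B_2)$ equal one on $\overline B_1$. By \eqref{trace}, $\z h_K(v)\in W_o^{1,p}(E\cap B_2)$. So $\z(1-h_K(v))$ is a limit in $W^{1,p}$ of functions admissible for the capacity of $\overline B_1\setminus E$. With Poincar\'e's inequality,
\[
\ell^{p-1}\le\gm\int_{B_2}\big|D[\z(1-h_K(v))]\big|^p\dx\le\gm\int_{B_2}|Dh_K(v)|^p\dx.
\]
Now \eqref{key} gives $Z_K'\ge\gm^{-1}c^{1-p}-\gm\ge2$ a.e.\ on $\{Z_K\le2\}$, once $c$ is fixed small enough. By Lemma~\ref{L:ode},
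\begin{equation}\label{top}
Z_{\om/2}\ge2\quad\text{on }[t_1+1,t_2].
\end{equation}
Since $\Phi_K\le2b$, this proves (i).

\smallskip
\emph{Step 3. Descent to a bounded level.}
Assume \eqref{growth} and let $1\le K\le\frac14\om$. The difference $\Phi_{2K}(x,v)-\Phi_K(x,v)$ is at most $2b(4K)\le\gm K^m$. It vanishes unless $v>K$ and $\psi<(1+K)^{-\sigma}$, and in that case $w_K=1+K$. Hence
\[
Z_{2K}-Z_K\le\gm K^{-2\alpha}X_K,\qquad\alpha:=\tfrac12(m_1-m)>0.
\]
Suppose that $Z_{2K}\ge z$ on $[\tau,t_2]$, with $z\le2$. At times in this interval with $Z_K<z-K^{-\alpha}$ we get $X_K\ge\gm^{-1}K^\alpha$. By \eqref{key}, at almost all such times
\[
Z_K'\ge\gm^{-1}K^{\alpha/\kappa}-\gm\ge2K^{\alpha/(2\kappa)},
\]
provided $K\ge K_o$, where $K_o\ge1$ depends on the data, $m$ and $\Lambda$. Lemma~\ref{L:ode} gives
\[
Z_K\ge z-K^{-\alpha}\quad\text{on }\big[\tau+K^{-\alpha/(2\kappa)},t_2\big].
\]

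Enlarge $K_o$ so that $\sum_{j\ge0}(2^jK_o)^{-\alpha/(2\kappa)}\le1$. Start from \eqref{top} and halve the level as long as it is at least $2K_o$. The total loss and the total delay are both at most one. We obtain a level $K<2K_o$ with $Z_K\ge1$ on $[t_1+2,t_2]$. At these times, for every $k\in(0,1)$,
\[
1\le Z_K(t)\le2b(k)|B_3|+2b(4K_o)\,|\{v(\cdot,t)\ge k\}\cap B_3|.
\]
By \eqref{b2} we have $b(4K_o)\le\gm$, and we can fix $k$ so that the first term is at most $\frac12$. Lemma~\ref{L:pos} now gives (ii).
\end{proof}

If the time scale $\theta$ decreases with the level, a power of $\ell$ can be obtained without \eqref{growth}.

\begin{lemma}\label{L:power}
Let $\beta>0$ and $\Lambda\ge1$. There are $\eta\in(0,1)$ and $d,L\ge1$, depending on the data, $\beta$ and $\Lambda$, with the following property. If
\begin{equation}\label{fast}
\theta(s')\le\Lambda(s'/s)^\beta\theta(s)\quad\text{for }\eta\ell^d\om\le s'\le s\le\om,
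\end{equation}
then $v\ge\eta\ell^d\om$ in $B_\rho(x_o)\times[t_1+L\ell^{1-p}\theta(\om)\rho^p,t_2]$.
\end{lemma}

\begin{proof}
Normalize at the level $\om$, and let $0$ be the time at which the bound is to be proved. Call a quantity \emph{power-like} if it is at least $\gm^{-1}\ell^{\gm}$. Apply Lemma~\ref{L:mass}(i) with $m=p-1$. Since $\theta(c\ell)\le(c\ell)^{1-p}$, for large $L$ we have
\begin{equation}\label{mass}
\int_{B_3}b(v(x,t))\dx\ge b(c\ell)\ge\gm^{-1}\ell^{q_+}\quad\text{for }-1\le t\le0.
\end{equation}

\emph{Step 1. Finding a ball in which $v$ is large.}
Let $\sigma=\frac12\min\{q_-,p-1\}$, and let $k_o\le\frac12$ be a power of two to be chosen. Let $\z$ be a cutoff function in $B_4$ that equals one on $B_3$. We use \eqref{energy} with
\[
\phi(s)=\big((s+k_o)^{-\sigma}-(1+k_o)^{-\sigma}\big)_+.
\]
For $0<s<1$, with constants independent of $k_o$,
\[
\phi^p|\phi'|^{1-p}\le\gm,\qquad\gm^{-1}b(s)\le\Phi(s)\le\gm b(s)s^{-\sigma}\le\gm s^\sigma.
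\]
The lower bound for $\Phi$ holds because $\Phi/b$ is non-increasing. The upper bound follows from \eqref{b2} by splitting $(0,s)$ dyadically. By \eqref{mass}, $Z\ge z$ on $[-1,0]$ for a power-like $z\in(0,1)$ independent of $k_o$.

Choose a power-like $k_o$ with $\Phi(2k_o)|B_4|\le\frac12z$, and let $\mathcal L=\{k_o,2k_o,\dots,\frac12\}$. Then on $[-1,0]$,
\begin{equation}\label{layers}
Z\le\gm\sum_{k\in\mathcal L}b(k)k^{-\sigma}\int_{\{v\ge2k\}}\z^p\dx.
\end{equation}

Let $\eps$ be as in Lemma~\ref{L:prop}. For $0<\tau\le\eps b(k_o)$ and $k\in\mathcal L$, define $r\in(0,1]$ by $\tau=\eps\theta(k)r^p$. Call $\tau$ \emph{good} if
\begin{equation}\label{cluster}
|\{v(\cdot,-\tau)\ge k\}\cap B_r(y)|\ge\tfrac12|B_r|\quad\text{for some }k\in\mathcal L\text{ and }y\in B_4.
\end{equation}
Suppose $\tau$ is not good. At time $-\tau$, the function $f=\min\{(v-k)_+,k\}\z$ then vanishes on half of each ball $B_r(y)$ with $y\in B_4$. Cover $B_4$ by such balls with bounded overlap. Poincar\'e's inequality gives $\int f^p\le\gm r^p\int|Df|^p$. Multiplying by $\theta(k)k^{-1-\sigma}/\tau$, we get
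\[
\frac{b(k)k^{-\sigma}}\tau\int_{\{v\ge2k\}}\z^p\dx\le\gm\int_{\{k<v<2k\}}|\phi'(v)||Dv|^p\z^p\dx+\gm k^{p-1-\sigma}.
\]
Sum over $k$ and use \eqref{layers} and \eqref{energy}. For a.e.\ $\tau$ that is not good,
\[
Z'(-\tau)\ge\frac{Z(-\tau)}{\gamma_1\tau}-\gamma_1.
\]
Here $\gamma_1\ge1$ depends on the data, and we take it so large that $Z\le\gamma_1$. Set
\[
\tau_o=\min\Big\{\eps b(k_o),\ \frac z{2\gamma_1^2}\Big\},\qquad\tau_1=\tau_o\Big(\frac z{2\gamma_1}\Big)^{2\gamma_1}.
\]
If no $\tau\in[\tau_1,\tau_o]$ were good, we would have $Z'(-\tau)\ge Z(-\tau)/(2\gamma_1\tau)$ there. This would give $Z(-\tau_1)\ge z(\tau_o/\tau_1)^{1/(2\gamma_1)}=2\gamma_1$, which is false. Hence \eqref{cluster} holds for some $\tau\ge\tau_1$. The corresponding $k$ and $r$ are power-like, since $k\ge k_o$ and $r^p\ge\tau_1k_o^{p-1}$.

\smallskip
\emph{Step 2. Expansion.}
Let $\eta_1$ and $L_1$ be the constants of Lemma~\ref{L:pos} for $\alpha=\eps$. Fix $0<\xi\le\min\{\eps,\eta_1\}$ with $2^{p+1}L_1\Lambda\xi^\beta\le\eps$. Put $h_j=\xi^{j+1}k$ and $r_j=2^jr$, and let $J$ be the first index with $r_{J+1}\ge5$. Since $2^J<5/r$, the level $h_{J+1}$ is power-like. This determines $\eta$ and $d$ such that $h_{J+1}\ge\eta\ell^d$. So far \eqref{fast} has not been used. It now gives
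\[
L_1\theta(h_j)r_j^p\le L_1\Lambda\xi^{\beta(j+1)}2^{jp}\,\frac\tau\eps\le2^{-j-1}\tau\quad\text{for }0\le j\le J.
\]
By \eqref{cluster} and Lemma~\ref{L:prop}, the statement
\[
|\{v(\cdot,t)\ge h_j\}\cap B_{4r_j}(y)|\ge\eps r_j^N\quad\text{for all }t\in[-2^{-j}\tau,0]
\]
is true for $j=0$. Suppose it is true for some $j\le J$. As $B_{6r_j}(y)\subset B_{64}$, Lemma~\ref{L:pos} yields
\[
v\ge h_{j+1}\quad\text{in }B_{r_{j+1}}(y)\times[-2^{-j-1}\tau,0].
\]
This implies the statement for $j+1$. Since $B_1\subset B_{r_{J+1}}(y)$, the case $j=J$ proves the lemma.
\end{proof}

For the model equation no condition on $b$ beyond \eqref{b2} is needed.

\begin{lemma}\label{L:model}
Let $1<p<2$ and let $u$ solve \eqref{model}. There are $\eta\in(0,1)$ and $L>1$, depending on the data, such that
\[
v\ge\eta\ell\om\quad\text{in }B_\rho(x_o)\times[t_1+L\ell^{-2-2q_+}\theta(\om)\rho^p,t_2].
\]
\end{lemma}

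\begin{proof}
Normalize at the level $\om$. The identity $\mathbf a=|Dv|^{p-2}Dv$ is preserved. Let $U\in W_o^{1,p}(B_2)$ be the capacitary potential of $\overline B_1\setminus E$ in $B_2$. It is $p$-harmonic in $E\cap B_2$, with $0\le U\le1$ and $\|DU\|_p\le\gm$. Maz'ya's estimate (\cite{Maz}, \cite[Chapter 6]{HKM}) states that $U\ge4k$ in $B_1$, where $k=\gm^{-1}\ell$.

Use Proposition~\ref{P:energy} with $\varphi=(U-s)_+$. The function $f=(U-v)_+$ lies in $W_o^{1,p}(E\cap B_2)$ for a.e.\ $t$. Hence
\[
Z'=\int\big(|DU|^{p-2}DU-|Dv|^{p-2}Dv\big)\cdot Df\dx\ge\frac1{\gm}\int\big(|DU|+|Df|\big)^{p-2}|Df|^2\dx.
\]
By H\"older's inequality, $\|Df\|_p^2\le\gm(1+\|Df\|_p)^{2-p}Z'$. Since $\|f\|_1\le\gm\min\{1,\|Df\|_p\}$, it follows that $Z'\ge\gm^{-1}\|f\|_1^2$.

Let $W=\int[\Phi(x,1)-\Phi(x,v)]\dx$. Then $Z+W$ is a constant not larger than $|B_2|$. By \eqref{b2},
\[
\gm^{-1}\ell^{1+q_+}|\{v<k\}\cap B_1|\le W\le\|f\|_1.
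\]
In particular $Z'\ge\gm^{-1}W^2$. For any $w_o>0$, Lemma~\ref{L:ode} therefore gives $W\le w_o$ for $t\ge t_1+\gm w_o^{-2}$. Taking $w_o$ to be a small multiple of $\ell^{1+q_+}$, we get
\[
|\{v(\cdot,t)\ge k\}\cap B_1|\ge\tfrac12|B_1|\quad\text{for }t\ge t_1+\gm\ell^{-2-2q_+}.
\]
Now apply Lemma~\ref{L:pos}, noting that $\theta(k)\le\gm\ell^{1-p}$.
\end{proof}

\section{Proof of Theorems \ref{T:holder} and \ref{T:wiener}}

\subsection{The proof begins}
Passing to $M^{-1}u(x,M^{q+1-p}t)$, we may assume $M=1$. Since $-u$ solves an equation of the same kind, it suffices to bound $u$ from above. The following statement describes one step of the iteration.

\begin{proposition}\label{P:step}
Assume \eqref{setting} and \eqref{ell}, with $-1\le\mu-\om<\mu\le1$. There are $\eta\in(0,\frac12)$, $\vartheta\in(0,1)$ and $d_*,L\ge1$, depending on the data, such that
\[
v\ge G\quad\text{in }B_\rho(x_o)\times\big[t_1+L(\ell^{d_*}\om)^{1-p}\rho^p,\ t_2\big]
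\]
for each of the following choices of $G$:
\begin{enumerate}
\item[(a)] $G=\eta\ell^{d_*}\om$, for all $p>1$;
\item[(b)] $G=\eta\max\big\{\ell^{d_*}\om,\ \min\{\ell\om,\ \ell^{1-\vartheta}|\mu|\}\big\}$, if $p>p_c$;
\item[(c)] $G=\eta\ell\om$, if $p\le p_c$ and $u$ solves \eqref{model}.
\end{enumerate}
\end{proposition}

Here $b\le2$ on $[0,\om]$, so $\theta(s)\le2s^{1-p}$. Consequently, whenever Lemma~\ref{L:mass}(ii) or Lemma~\ref{L:power} gives a bound $v\ge G'$, the waiting time is at most $\gm(G')^{1-p}\rho^p$. For (a) and (b) we thus only need to track the lower bounds. Part (c) follows from Lemma~\ref{L:model} once $d_*(p-1)\ge2+2q_+$.

\subsection{Reduction of oscillation near zero}
By \eqref{b1}, $b(s)$ is comparable to $s^q$ for $s\ge|\mu|$. If $q>p-1$, then Lemma~\ref{L:power} applies with $\beta=q+1-p$, provided $|\mu|$ does not exceed the lowest level in \eqref{fast}. If $q\le p-1$, then Lemma~\ref{L:mass}(ii) applies with $m=q$, provided $|\mu|\le c\ell\om$. In both cases there are $\eta_o\in(0,1)$ and $d_o\ge1$, depending on the data, such that
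\[
|\mu|\le\eta_o\ell^{d_o}\om\quad\text{yields the bound}\quad v\ge\gm^{-1}\ell^{d_o}\om.
\]

\subsection{Reduction of oscillation away from zero}
Suppose now that $|\mu|>\om':=\eta_o\ell^{d_o}\om$, and replace $\om$ by $\om'$. On $[0,\om']$ the function $b(s)$ is comparable to $|\mu|^{q-1}s$. If $p<2$, apply Lemma~\ref{L:power} with $\beta=2-p$. If $p\ge2$, apply Lemma~\ref{L:mass}(ii) with $m=1$. Either way $v\ge\gm^{-1}\ell^{\gm}\om'$. This completes the proof of (a) and fixes $d_*$.

For (b), note that $p>p_c$ means $N-p<N(p-1)$. So we can fix $m>1$ with $m(N-p)<N(p-1)$, and then $\vartheta\in(0,1)$ with $\vartheta(q-1)\le m-1$. In view of (a) we may assume
\[
\min\{\ell\om,\ \ell^{1-\vartheta}|\mu|\}\ge\ell^{d_*}\om.
\]
This time replace $\om$ by $\om'=\min\{\om,\ell^{-\vartheta}|\mu|\}$, and let $\lambda=c\ell\om'$. For $1\le K\le\om'/\lambda=1/(c\ell)$,
\[
\frac{K\lambda}{|\mu|}\le Kc\ell^{1-\vartheta}\le K^\vartheta(Kc\ell)^{1-\vartheta}\le K^\vartheta.
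\]
By \eqref{b1},
\[
\frac{b(K\lambda)}{b(\lambda)}\le\gm K(1+K^\vartheta)^{(q-1)_+}\le\gm K^m.
\]
Lemma~\ref{L:mass}(ii) gives $v\ge\gm^{-1}\ell\om'$, and $\ell\om'=\min\{\ell\om,\ell^{1-\vartheta}|\mu|\}$. This proves (b), and with it Proposition~\ref{P:step}.

\subsection{Proof of Theorem \ref{T:wiener} concluded}\label{S:iter}
Put
\[
k=\sup_{Q_\rho\cap\Gamma}g,\qquad\rho_j=64^{-j}\rho,\qquad\ell_j=\delta_{x_o}(\rho_{j+1})^{\frac1{p-1}}.
\]
We may assume $k<1$. Starting from $\mu_0=1$, we construct non-increasing numbers $\mu_j>k$ with $u\le\mu_j$ a.e.\ in $Q_{\rho_j}\cap E_T$. Write $\om_j=\mu_j-k$. Call $j$ \emph{active} if
\[
\ell_j^{d_*}\om_j\ge L^{\frac1{p-1}}\rho_{j+1}.
\]
If $j$ is not active, put $\mu_{j+1}=\mu_j$. If $j$ is active, apply Proposition~\ref{P:step} in $Q_{\rho_j}\cap\{t\le T\}$, with $\mu_j$, $\om_j$ and the radius $\rho_{j+1}$. The waiting time is at most $\rho_{j+1}\le\rho_j-\rho_{j+1}$. So we can put $\mu_{j+1}=\mu_j-G_j$, where $G_j\le\frac12\om_j$ is the resulting lower bound. We use (b) or (c) when available, and (a) otherwise.

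Choose $n$ with $\rho_{n+1}<r\le\rho_n$. Then
\[
u-g(z_o)\le\osc_{Q_\rho\cap\Gamma}g+\om_n\quad\text{a.e. in }Q_r\cap E_T.
\]
If $\om_n\le L^{1/(p-1)}\rho$, we are done. Otherwise every inactive $j<n$ satisfies $\ell_j^{d_*}\le64^{-j-1}$, and hence
\begin{equation}\label{inactive}
\sum_{j<n\text{ inactive}}\ell_j\le\gm.
\end{equation}
We have $\delta_{x_o}(s)\le\gm\delta_{x_o}(\rho_{j+1})$ for $\rho_{j+2}\le s\le\rho_{j+1}$; see \cite[Chapter 2]{HKM}. Therefore \eqref{mazya} follows once we prove
\begin{equation}\label{goal}
\om_n\le\gm\exp\Big(-\frac1{\gm}\sum_{j<n}\ell_j^d\Big).
\end{equation}
In case (a) take $d=d_*$, and in case (c) take $d=1$. Then $\om_{j+1}=(1-\eta\ell_j^d)\om_j$ for active $j$, and \eqref{goal} follows from \eqref{inactive}.

In case (b), let $\mathcal B$ be the set of active indices with $G_j<\frac12\eta\ell_j\om_j$. To get \eqref{goal} with $d=1$, it is enough to show that
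\begin{equation}\label{badsum}
\sum_{j\in\mathcal B}\ell_j\le\gm.
\end{equation}
Let $j\in\mathcal B$. The formula for $G_j$ gives
\[
\eta\ell_j^{1-\vartheta}|\mu_j|\le G_j<\tfrac12\eta\ell_j\om_j,\qquad G_j\ge\eta\ell_j^{d_*}\om_j.
\]
In particular $|\mu_j|<\frac12\om_j$. Hence $k<0$ and $\frac12\om_j<|k|<\frac32\om_j$, and so $[\mu_{j+1},\mu_j]\subset[-|k|,|k|]$. Put $\sigma=\vartheta/d_*\in(0,1)$. Since $|\mu_j|+G_j\le\gm G_j\ell_j^{\vartheta-1}$,
\[
\int_{\mu_{j+1}}^{\mu_j}|s|^{\sigma-1}\ds\ge G_j\big(|\mu_j|+G_j\big)^{\sigma-1}
\ge\frac1{\gm}G_j^\sigma\ell_j^{1-\vartheta}\ge\frac1{\gm}|k|^\sigma\ell_j.
\]
The intervals $(\mu_{j+1},\mu_j)$ are disjoint, and $\int_{-|k|}^{|k|}|s|^{\sigma-1}\ds=\frac2\sigma|k|^\sigma$. Summing over $\mathcal B$ gives \eqref{badsum}. Theorem~\ref{T:wiener} is proved. \qed

\begin{proof}[Proof of Corollary \ref{C:wiener}]
If \eqref{W} holds, let first $r\to0$ and then $\rho\to0$ in \eqref{mazya}. If \eqref{W} fails, then $p\le N$. By \cite[Theorem 1.1]{KM} there are $g\in C(\overline E)\cap W^{1,p}(E)$ and a $p$-harmonic function $u$ with $u-g\in W_o^{1,p}(E)$ that does not tend to $g(x_o)$ at $x_o$. This $u$ is a bounded stationary solution to \eqref{model}.
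\end{proof}

\subsection{The final argument for Theorem \ref{T:holder}}
Let first $z_o\in S_T$. For $r\le\rho_o$ take $\rho=r^{\delta_o/2}$. Since $\delta_{x_o}\le1$, condition \eqref{thick} gives $\int_r^\rho\delta_{x_o}(s)\frac{\ds}s\ge\frac12\delta_o\ln\frac1r$. For $D=\frac d{p-1}$ and $0\le\delta\le1$ we have $\delta^D\ge(\frac14\delta_o)^D(\delta-\frac14\delta_o)$. Hence
\[
\int_r^\rho\delta_{x_o}(s)^D\frac{\ds}s\ge\big(\tfrac14\delta_o\big)^{D+1}\ln\frac1r.
\]
So each term on the right of \eqref{mazya} is at most $\gm r^\beta$. As $Q_r$ contains $\{|z-z_o|_1<r\}$, we obtain \eqref{bdry} at $z_o$.

Next let $z_o=(x_o,0)$ with $x_o\in\overline E$. Put $P_\rho=B_\rho(x_o)\times(-\infty,\rho^{p+q_+}]$ and
\[
k=\sup_{P_\rho\cap\Gamma}g,\qquad\rho_j=2^{-j}\rho,\qquad\om_j=2^{1-j}.
\]
We claim that $u\le k+\om_j$ a.e.\ in $P_{\rho_j}\cap E_T$ for all $j$, if $\rho$ is small in terms of the data. This is clear for $j=0$. Assume it for $j$, and define $v$ with $\mu=k+\om_j$ and $\om=\om_j$. Since $|\mu|\le3$, \eqref{b1} gives $\theta(\om_j)\ge\gm^{-1}\om_j^{q_+}$. As $\rho_{j+1}=\frac14\rho\om_j$, for small $\rho$ we have
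\[
\bar t:=\min\big\{T,\rho_{j+1}^{p+q_+}\big\}\le\nu\theta(\om_j)\rho_{j+1}^p.
\]
Recall that $v=\om_j$ at negative times. So Lemma~\ref{L:DG} applies with the level $\om_j$, the radius $\rho_{j+1}$ and the top time $\bar t$. It gives the claim for $j+1$. Consequently $u\le k+4r/\rho$ in $P_r\cap E_T$ for $r\le\rho$. Taking $\rho=\sqrt r$ proves \eqref{bdry} at $z_o$.

Finally suppose that \eqref{interior} is valid. By \eqref{bdry} we have $\|u\|_{\infty,E_T}=M=1$. Let $z_1,z_2\in E_T$ with $s=|z_1-z_2|_1\le1$. If both points have distance at least $\sqrt s$ from $\Gamma$, apply \eqref{interior} with $\mathcal K=\{z_1,z_2\}$. Otherwise both lie within $2\sqrt s$ of one point of $\Gamma$, and we apply \eqref{bdry} twice. In both cases $|u(z_1)-u(z_2)|\le\gm s^{\beta/2}$. This gives \eqref{global} after renaming $\beta$. \qed

\section{Proof of Theorem \ref{T:counter}}

It suffices to find an example with $0\le u\le1$ for the equation
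\begin{equation}\label{pa}
u_t-\dvg\big(a(x,t)|Du|^{p-2}Du\big)=0,\qquad\Lambda^{-1}\le a\le\Lambda.
\end{equation}
Indeed, $\widetilde u=(1+u)^{1/q}$ is then an example for the given $q$, with coefficient $a\,(q\widetilde u^{q-1})^{p-1}$.

The complement of $E$ will contain a sequence of small balls on which $u=1$. Put $\alpha_o=\frac{N-p}{p-1}$. A ball of radius $\eps\rho$ at distance $\rho$ from the origin contributes about $\eps^{\alpha_o}$ to the Wiener integral. We choose $a$ so that, at one particular time, the ball raises the solution at the origin by much less.

\subsection{A radial barrier}
Let $\kappa=2^{1/(p-1)}$. If $p<p_c$, fix $\alpha>\alpha_o$ and put $h(\eps)=\eps^\alpha$. If $p=p_c$, then $\alpha_o=N$, and we put $h(\eps)=\eps^N/\ln\frac1\eps$. We prescribe a self-similar profile and read off the coefficient. Self-similar solutions with measurable coefficients also underlie the interior examples in \cite{CHKL}.

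\begin{lemma}\label{L:barrier}
There is $\Lambda>1$ with the following property. For every $\eps\in(0,\frac13)$ there are $S>0$, a coefficient $\Lambda^{-1}\le a_\eps\le\Lambda$, and a positive, locally Lipschitz super-solution $V(|x|,t)$ to \eqref{pa} with $a=a_\eps$ in $\{|x|\ge\eps\}\times[0,S]$, such that
\[
V(r,0)\ge\kappa(\eps/r)^{\alpha_o},\qquad V(\eps,t)\ge\kappa,\qquad V(1,S)=\kappa h(\eps).
\]
\end{lemma}

\begin{proof}
We find locally Lipschitz functions $V$ and $J$ on $[\eps,\infty)\times[t_*,-1]$ such that $V_r<0$, the quotient $a=J/(r^{N-1}|V_r|^{p-1})$ lies between positive constants independent of $\eps$, and
\begin{equation}\label{radial}
r^NV_t+rJ_r\ge0\quad\text{a.e.}
\end{equation}
Then $V$ is a super-solution to \eqref{pa}. We also arrange that
\begin{equation}\label{values}
V(r,t_*)\ge\frac{(\eps/r)^{\alpha_o}}{h(\eps)},\qquad V(\eps,t)\ge\frac1{h(\eps)},\qquad V(1,-1)=1.
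\end{equation}
The lemma follows on passing to $cV(r,t_*+c^{p-2}t)$ with $c=\kappa h(\eps)$.

\smallskip
\emph{The case $p<p_c$.} This condition is equivalent to $\alpha_o(2-p)>p$. So the numbers
\[
\beta=\alpha(2-p)-p,\qquad m=\frac{\alpha-\alpha_o}\beta,\qquad\nu=\beta m(p-1),
\]
and
\[
\sigma=1-m(2-p)=\frac{\alpha_o(2-p)-p}\beta
\]
are positive. With $\xi=-tr^\beta$, set $V=r^{-\alpha}f(\xi)$ and $J=r^{-\nu}\phi(\xi)$, where
\[
\begin{array}{lll}
f=2-\xi,&\phi=\dfrac1\nu&\text{for }\xi\le1,\\[8pt]
f=\xi^m,&\phi=\xi^{m(p-1)}\Big(\dfrac1\nu+\dfrac m{\beta\sigma}(1-\xi^{-\sigma})\Big)\quad&\text{for }\xi\ge1.
\end{array}
\]
Both functions are continuous. Since $N-p-\alpha(p-1)=-\nu$, we have
\[
r^{N-1}|V_r|^{p-1}=r^{-\nu}(\alpha f-\beta\xi f')^{p-1}.
\]
The expression $\alpha f-\beta\xi f'=-r^{\alpha+1}V_r$ lies in $[\alpha,2\alpha+\beta]$ for $\xi<1$ and equals $\alpha_o\xi^m$ for $\xi>1$. This gives the bounds on $a$. Moreover,
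\[
r^NV_t+rJ_r=r^{-\nu}\big(-f'+\beta\xi\phi'-\nu\phi\big)=0
\]
in both regions. Finally, \eqref{values} holds with $t_*=-\eps^{-\beta}$.

\smallskip
\emph{The case $p=p_c$.} Put $y=\ln r$ and $s=(-t)^{1/(3-p)}\ge1$. Set $V=r^{-N}w$, where
\[
\begin{array}{lll}
w=2|y|+t|y|^{p-2},\quad&J=|y|^{p-1}&\text{for }y\le-s,\\[3pt]
w=s,&J=s^{p-2}(y+2s)\quad&\text{for }|y|\le s,\\[3pt]
w=y,&J=3y^{p-1}&\text{for }y\ge s.
\end{array}
\]
These functions are continuous. We have $\max\{s,|y|\}\le w\le2\max\{s,|y|\}$ and $-3\le w_y\le1$. Since $(N+1)(p-1)=N-1$,
\[
r^{N-1}|V_r|^{p-1}=(Nw-w_y)^{p-1},\qquad(N-1)w\le Nw-w_y\le(N+3)w.
\]
As $J$ is comparable to $w^{p-1}$, the bounds on $a$ follow. The left-hand side of \eqref{radial} is $w_t+J_y$. In the three regions it equals
\[
(2-p)|y|^{p-2},\qquad\frac{2-p}{3-p}\,s^{p-2},\qquad3(p-1)y^{p-2},
\]
all of which are positive. Finally, \eqref{values} holds with $t_*=-(\ln\frac1\eps)^{3-p}$.
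\end{proof}

\subsection{Stability under small obstacles}
Fix $g\in C_o^\infty(B_1)$ with $0\le g\le1$ and $g=1$ on $B_{1/2}$, and fix $T>0$. Let $F\subset B_{1/2}$ be compact and $\Lambda^{-1}\le a\le\Lambda$. Denote by $u[F,a]$ the solution to \eqref{pa} in $(B_1\setminus F)\times(0,T]$ with Cauchy--Dirichlet datum $g$. It exists and is unique by the theory of monotone operators \cite[Chapter 2]{Lions}. By comparison it takes values in $[0,1]$. Testing with $u-g$ bounds $\iint|Du|^p$ independently of $F$ and $a$. By \eqref{interior} with $q=1$, these solutions are locally equicontinuous away from their parabolic boundaries.

\begin{lemma}\label{L:stable}
Fix $F\not\ni0$, a coefficient $a$ and $\tau\in(0,T]$. Let $F\subset F'\subset F\cup\overline B_s$, and let $a'=a$ for $t\le\tau$. As $s\to0$,
\[
u[F',a']\to u[F,a]\quad\text{locally uniformly in }\big(B_1\setminus(F\cup\{0\})\big)\times(0,\tau],
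\]
uniformly with respect to $F'$ and $a'$.
\end{lemma}

\begin{proof}
Write $u$ and $u'$ for the two solutions. Let $0\le\z\le1$ vanish near $\overline B_s$ and equal one outside $B_{2s}$, with $|D\z|\le2/s$. Test both equations with $(u-u')\z$ and subtract. By monotonicity, for $t\le\tau$,
\[
\frac12\int(u-u')^2(x,t)\,\z\dx\le\Lambda\iint\big(|Du|^{p-1}+|Du'|^{p-1}\big)|D\z|\dx\dt\le Cs^{\frac{N-p}p},
\]
with $C$ independent of $s$, $F'$ and $a'$. Since $p<N$, equicontinuity gives the claim.
\end{proof}

\subsection{The construction}
If $p<p_c$, take $\alpha=2d\alpha_o$ and define $\eps_j$ by $\eps_j^{d\alpha_o}=(j+j_o)^{-1}$. If $p=p_c$, take $d=1$ and $\eps_j^N=[(j+j_o)\ln(j+j_o)]^{-1}$. For large $j_o$ we have $\eps_j<\frac13$ and
\begin{equation}\label{sums}
\sum_{j\ge1}\eps_j^{d\alpha_o}=\infty,\qquad m_j:=\frac14+\kappa\sum_{i=1}^jh(\eps_i)<\frac12\quad\text{for all }j\ge0.
\end{equation}
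Since $p<2$, the solution with $F_0=\emptyset$ and $a_0=1$ vanishes after a finite time $\tau_0$; see \cite[Chapter VII, \S2]{DB}. Put $T=\tau_0+1$.

We construct increasing sets $F_j\not\ni0$, increasing times $\tau_j<\tau_0+\frac12$, and coefficients $a_j$ with $a_j=1$ for $t>\tau_j$. Each $F_j$ is a union of $j$ closed balls, and $u_j=u[F_j,a_j]$ will satisfy
\begin{equation}\label{induct}
u_j(0,\tau_j)<m_j.
\end{equation}
This holds for $j=0$. Suppose that it holds for $j$.

\smallskip
\emph{Protecting the previous step.} By continuity there is $y_j\notin F_j$ with $0<|y_j|<2^{-j-1}$ and $u_j(y_j,\tau_j)<\frac12$. By Lemma~\ref{L:stable} there is $0<s_j<\frac12|y_j|$ such that $B_{2s_j}\cap F_j=\emptyset$ and
\begin{equation}\label{protect}
u[F',a'](y_j,\tau_j)<\tfrac12\quad\text{if }F_j\subset F'\subset F_j\cup\overline B_{s_j}\text{ and }a'=a_j\text{ for }t\le\tau_j.
\end{equation}

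\emph{Adding a ball.} Choose $m$ with $u_j(0,\tau_j)<m<m_j$. Choose $0<\sigma<2^{-j-3}$, and then $R>0$, so small that $\overline B_{2R}\subset B_{1/2}\setminus F_j$ and
\[
u_j<m\ \text{ on }\overline B_{2R}\times[\tau_j,\tau_j+2\sigma],\qquad m':=m+\kappa(R^p/\sigma)^{\frac1{p-1}}<m_j.
\]
Take $V$, $S$ and $a_\eps$ from Lemma~\ref{L:barrier} with $\eps=\eps_{j+1}$. For a small $\rho=\rho_{j+1}\le\frac12s_j$ and a point $x'$ with $|x'|=\rho$, put
\[
F_{j+1}=F_j\cup\overline B_{\eps\rho}(x'),\qquad\tau_{j+1}=\tau_j+\sigma+S\rho^p,\qquad r=|x-x'|.
\]
Define
\[
a_{j+1}=a_\eps\Big(\frac r\rho,\frac{t-\tau_j-\sigma}{\rho^p}\Big)\quad\text{for }r>\eps\rho,\ \ \tau_j+\sigma<t\le\tau_{j+1},
\]
and $a_{j+1}=a_j$ elsewhere. Use Lemma~\ref{L:stable} up to the time $\tau_j+\sigma$, and equicontinuity on the remaining interval of length $S\rho^p$. This allows us to fix $\rho<\frac12R$ so small that $S\rho^p\le\sigma$ and
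\begin{equation}\label{outer}
u_{j+1}\le m\quad\text{on }\{r=R\}\times[\tau_j,\tau_{j+1}].
\end{equation}

\emph{Two comparisons.} We work in the annulus $\{\eps\rho<r<R\}$, which contains the origin. Let $\Psi_o(r)=(\eps\rho/r)^{\alpha_o}$, which is $p$-harmonic there, and put
\[
\Psi(r)=\Psi_o(R)+\int_r^R\Big(|\Psi_o'(s)|^{p-1}+\frac s{N\sigma}\Big)^{\frac1{p-1}}\ds.
\]
Then $\Delta_p\Psi=-1/\sigma$ and $\Psi_o\le\Psi\le\kappa\Psi_o+m'-m$. For $\tau_j<t<\tau_j+\sigma$ we have $a_{j+1}=1$, and so
\[
m+1-\frac{t-\tau_j}\sigma+\Psi(r)
\]
is a solution. It is at least one for $t=\tau_j$ and for $r=\eps\rho$, and at least $m$ for $r=R$. By \eqref{outer} and comparison,
\[
u_{j+1}(\cdot,\tau_j+\sigma)\le m'+\kappa(\eps\rho/r)^{\alpha_o}.
\]
For $\tau_j+\sigma\le t\le\tau_{j+1}$ we can therefore compare $u_{j+1}$ with the super-solution
\[
m'+V\Big(\frac r\rho,\frac{t-\tau_j-\sigma}{\rho^p}\Big).
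\]
At the origin $r=\rho$, and we obtain $u_{j+1}(0,\tau_{j+1})\le m'+\kappa h(\eps_{j+1})<m_{j+1}$. This is \eqref{induct} for $j+1$.

\subsection{The final argument}
By construction $2\rho_{j+1}\le s_j$ and $2s_{j+1}\le\rho_{j+1}$. Set
\[
F=\{0\}\cup\bigcup_jF_j,\qquad E=B_1\setminus F,\qquad t_o=\lim_{j\to\infty}\tau_j<T.
\]
Let $a=a_j$ for $t\le\tau_j$, and $a=1$ for $t\ge t_o$. The set $F$ is compact, and $F\setminus F_j\subset\overline B_{s_j}$. By \eqref{protect}, the solution $u=u[F,a]$ satisfies $u(y_j,\tau_j)<\frac12$ for all $j$. The points $(y_j,\tau_j)$ lie in $E_T$, where $u$ is continuous, and they converge to $z_o=(0,t_o)\in S_T$. Since $g(0)=1$, the solution does not tend to its datum at $z_o$.

For $2\rho_j\le s\le4\rho_j$, the set $\overline B_s\setminus E$ contains a ball of radius $\eps_j\rho_j$. Hence $\delta_0(s)\ge c(N,p)\eps_j^{N-p}$. These intervals of radii are disjoint, so by \eqref{sums},
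\[
\int_0^1\delta_0(s)^{\frac d{p-1}}\frac{\ds}s\ge c(N,p,d)\sum_{j\ge1}\eps_j^{d\alpha_o}=\infty.
\]
Since $d\ge1$, this implies \eqref{W}. \qed

\end{document}
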